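\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\FF{{\mathbb F}} \def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}} \def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}} \def\cK{{\mathcal K}} \def\cM{{\mathcal M}}
\def\cO{{\mathcal O}} \def\cQ{{\mathcal Q}} \def\cR{{\mathcal R}}
\def\Lot{\otimes^{\mathbf L}}

\title{The rate threshold for product expansion of\\
Reed--Solomon codes in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Polishchuk and Spielman implies that two Reed--Solomon codes
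of rate below $1/2$ are product-expanding, whatever their evaluation sets.
We determine the corresponding threshold for any number $t$ of codes in
characteristic two: it equals $2^{1-t}$. Below this rate the expansion
constant does not depend on the field, the lengths or the evaluation sets,
and at this rate it can be as small as the inverse of the length.
The lower bound holds for algebraic geometry codes on arbitrary curves whose
genus is small compared with the length, and so applies over fixed fields in
every dimension. In characteristic $p$ the same proof covers all rates below
$p^{1-t}$, which shows that the threshold is exponential in $t$ for each
fixed $p$. The main tool is a vanishing theorem for unions of axis-parallel
flats in a product of curves.
\end{abstract}

\section{Introduction}\label{Sintro}

Product expansion measures how much cancellation can occur when one adds
codewords placed on the axis-parallel lines of a $t$-dimensional grid.
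A tuple of codes is product-expanding if every such sum can be rewritten
using lines whose total length is at most a constant times its Hamming weight.
This is the hypothesis on the local codes in constructions of good quantum
LDPC codes and quantum locally testable codes \cite{PK22}, \cite{DLV},
\cite{GJ}, \cite{CHLT}. Algebraic codes are of particular interest because
their words can be multiplied, as is needed for transversal non-Clifford
gates \cite{GG}, \cite{LLL}. Characteristic two is the case relevant to qubits.

The known results on Reed--Solomon codes are of two kinds.
For $t=2$, the theorem of Polishchuk and Spielman \cite{PS} applies to
{\em arbitrary} evaluation sets and only restricts the rates, whose sum must
stay below $1$. For $t\ge3$, positive results have required {\em specially
chosen} evaluation sets. It is therefore natural to ask for the
$t$-dimensional form of the Polishchuk--Spielman theorem.
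Let $R_p(t)$ be the supremum of the numbers $R$ for which there is
$\rho>0$ such that all $t$-tuples of Reed--Solomon codes of rates at most $R$,
over all finite fields of characteristic $p$, are $\rho$-product-expanding.
Then $R_p(2)=1/2$. Kalachev \cite{Kal} showed that $R_2(3)\le1/3$, and Ding
and Hsieh \cite{DH} proved $R_2(3)\le1/4$ and $R_3(3)\le1/3$.

Our main result is that
$$
R_2(t)=2^{1-t}\qquad\mbox{for every } t\ge2 .
$$
More precisely, we first prove that in characteristic $p$ any $t$
Reed--Solomon codes of rates at most $p^{1-t}-\varepsilon$ are
$(\eta^t/t)$-product-expanding, where $\eta=\varepsilon/(6t^24^t)$.
The lengths may be different.
Second, the same bound holds for algebraic geometry codes on arbitrary
curves, provided that each degree is at most $p^{1-t}-\varepsilon$ times the
length and each genus is at most $\eta$ times the length
(Theorem~\ref{Tmain}).
Third, we extend the counterexample of \cite{DH} to all $t$ and $p$. The two
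bounds meet when $p=2$. For odd $p$ they do not meet, but both are exponential
in $t$ (Theorem~\ref{Tsharp}).

Random codes over large fields are product-expanding in every dimension and at
all rates \cite{KP25}, \cite{CRS}. Randomly punctured Reed--Solomon codes and
their tensor products are treated in \cite{GG}, \cite{LLL}, over very large
fields. Gay and Jeronimo \cite{GJ} and Chen, Huang, Liu and Tang \cite{CHLT}
obtain all rates for Reed--Solomon codes on certain norm-one sets; see
\cite{BLN} for related conjectures. These proofs use the genericity or the
arithmetic of the evaluation sets.
For algebraic geometry codes, the case $t=2$ is due to Garg, Sudan and Wu
\cite{GSW} and, at constant rate, to Garg and Sengupta \cite{GS}.
The work closest to ours is \cite{DH}, which treats $t=3$ on curves of large
gonality, where it reaches higher rates than we do. Its method does not apply
to the projective line, and it leaves open the case of four or more
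directions. Theorem~\ref{Tmain} covers both.

We use several ideas from these papers. The reduction of product expansion to
an extension problem is due to Kalachev and Panteleev \cite{KP25}, and its
formulation for sections of a line bundle on a product of curves appears in
\cite{DH}. Replacing the support of a word by its low-degree hull, a closure
studied by Nie and Wang \cite{NW}, is taken from \cite{CHLT}.
What is new is the solution of the extension problem. We allow poles of large
order $q$ along the grid and compare the orders $q$ and $pq$ on a subvariety
$W$. By induction on $t$, the comparison map is surjective on higher
cohomology. On the other hand, an algebraic relation between the coordinates on
$W$ makes this map essentially zero, once the flats are filtered by their
nullity in the algebraic matroid of $W$. Each step of the induction costs a
factor $p$ in the rate.

The next section fixes the notation and collects some local facts.
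Section~\ref{Sadm} introduces admissible rates and compares the pole orders
$q$ and $pq$. Section~\ref{Sbounds} carries out the induction, and
Section~\ref{Sexp} deduces product expansion. In Section~\ref{Sexamples} we
prove sharpness and give codes over a fixed field.
Section~\ref{Sfurther} lists what remains open.

\section{Preliminary observations}\label{Sprelim}

Let $\FF$ be a finite field of characteristic $p$. For
$i\in[t]=\{1,\dots,t\}$, let $X_i$ be a smooth projective geometrically
irreducible curve of genus $g_i$ over $\FF$. Let $A_i$ be a set of $n_i\ge1$
rational points of $X_i$, and let $\Theta_i$ be a line bundle of degree $d_i$,
trivialized at these points. The associated {\em algebraic geometry code}
$C_i\subset\FF^{A_i}$ is the image of $H^0(X_i,\Theta_i)$ under evaluation.
A Reed--Solomon code of dimension $k_i$ is the case $X_i=\PP^1$, $d_i=k_i-1$.

Set $A=A_1\times\dots\times A_t$. Let $C^{(i)}\subset\FF^A$ be the space of
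words whose restriction to every line in direction $i$ lies in $C_i$.
We write $|c|$ for the Hamming weight of $c$, and $|c|_i$ for the number of
lines in direction $i$ on which $c$ is nonzero.

\begin{definition}\label{Dexp}
The tuple $(C_1,\dots,C_t)$ is {\em $\rho$-product-expanding} if every
$c\in\sum_iC^{(i)}$ can be written as $c=\sum_ic_i$ with $c_i\in C^{(i)}$ and
$\rho\sum_in_i|c_i|_i\le|c|$.
\end{definition}

Let $K$ be the algebraic closure of $\FF$. An $\FF$-linear projection
$K\to\FF$, applied entrywise, turns a decomposition over $K$ into one over
$\FF$ and does not enlarge supports. {\em We therefore work over $K$ until the
end of Section~\ref{Sexp}.} The letter $q$ always denotes a power of $p$.
Our reference for cohomology is \cite{Hart}.

Put $X=X_1\times\dots\times X_t$. For $T\subset[t]$, let $X_T$ and $A_T$ be the
partial products and $\pi_T:X\to X_T$ the projection.
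A {\em product bundle} is a line bundle $N=N_1\boxtimes\dots\boxtimes N_t$, and
$\deg_iN=\deg N_i$. A {\em flat of type $T$} is a subvariety
$\Lambda=\pi_T^{-1}(\alpha)$ with $\alpha\in A_T$. Thus $X$, the lines of the
grid and the points of $A$ are flats. We identify $\Lambda$ with
$X_{[t]\setminus T}$, so that every notion defined for $X$ applies to
$\Lambda$. If $\cM$ is a family of flats, then $\cM|\Lambda$ is the family of
nonempty intersections $M\cap\Lambda$, $M\in\cM$.

\begin{definition}\label{Dthin}
Let $h\ge0$. A family $\cM$ of flats is {\em $h$-thin} if every flat $\Lambda$
carries a nonzero section of a product bundle, of degree at most $hn_i$ in
each of its coordinates $i$, which vanishes on $M\cap\Lambda$ for all
$M\in\cM$ with $\Lambda\not\subset M$.
\end{definition}

This property is clearly preserved by passing to a subfamily, by restricting to
a flat, and by adding nonempty intersections of members to the family.

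\begin{lemma}\label{Lthin}
Let $f\ne0$ be a section of a product bundle $E$ with $\deg_iE\le en_i$ for
all $i$. The maximal flats on which $f$ vanishes form a $2^te$-thin family.
\end{lemma}

\begin{proof}
Let $\Lambda$ have type $T$. For $S\subset T$, let
$\Lambda_S=X_{T\setminus S}\times X_{[t]\setminus T}$ be the flat of type $S$
containing $\Lambda$. Whenever $f|_{\Lambda_S}\neq0$, choose
$y\in X_{T\setminus S}$ such that $f_S=f|_{\Lambda_S}(y,\cdot)$ is nonzero, and
regard $f_S$ as a section on $\Lambda$. We claim that the product of the $f_S$
has the required property. Let $M$ be a maximal flat on which $f$ vanishes, and
suppose that it meets $\Lambda$ but does not contain it. Let $S$ be the
intersection of its type with $T$. Then
$M=X_{T\setminus S}\times(M\cap\Lambda)\subsetneq\Lambda_S$. By maximality
$f|_{\Lambda_S}\ne0$, and $f_S$ vanishes on $M\cap\Lambda$.
\end{proof}

We now attach sheaves to a family of flats. Let $D_i=\pi_i^{-1}(A_i)$ and
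$D=\sum_iD_i$, and write $aD=\sum_ia_iD_i$ for $a\in\ZZ_{\ge0}^t$.
At a point $x\in X$, choose a local parameter $v_i$ of $X_i$ at $x_i$ for each
$i$ with $x_i\in A_i$. The {\em polar flat} of a Laurent monomial
$v^{-\beta}=\prod v_i^{-\beta_i}$ is the flat through $x$ of type
$\{i:\beta_i>0\}$.

\begin{definition}\label{DJ}
Let $\cJ(\cM,a)\subset\cO_X(aD)$ be the subsheaf generated at each point by
the monomials $v^{-\beta}$ with all $\beta_i\le a_i$ whose polar flat lies in no
member of $\cM$. If all $a_i$ equal $q$ we write $\cJ(\cM,q)$.
\end{definition}

The ring $\cO_{X,x}$ is flat over the polynomial ring in the $v_i$. Hence sums,
intersections and quotients of such modules may be computed on monomials. In
particular,
\begin{equation}\label{EJ}
\cJ(\cM,a)=\cO_X(aD)\otimes\bigcap_{M\in\cM}I_M^{(a)},
\end{equation}
where $I_M^{(a)}$ is the unit ideal off $M$ and is generated along $M$ by the
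$v_i^{a_i}$ with $i$ in the type of $M$. So $\cJ(\cM,a)$ is coherent.
It grows with $a$ and shrinks when $\cM$ grows.

When we pass to a flat or a partial product, the unused entries of $a$ are
ignored. For a flat $\Lambda=\pi_U^{-1}(\alpha)$ we denote by
$$
P_\Lambda(a)=\mathop{\boxtimes}_{i\in U}\ \cO_{X_i}(a_i\alpha_i)/\cO_{X_i}
$$
the sheaf of principal parts at $\alpha$; it has finite length on $X_U$.
For $z\in[t]$, let $e_z$ be the $z$-th unit vector. Let $\cM_z$ consist of the
images in $X_{[t]\setminus z}$ of the members of $\cM$ whose type omits $z$.

\begin{lemma}\label{Lstructure}
{\rm(a)} If $a_z=0$, then $\cJ(\cM,a)$ is the pullback of $\cJ(\cM_z,a)$.

{\rm(b)} There is an exact sequence
$$
0\to\cJ(\cM,a)\to\cJ(\cM,a+e_z)\to
\bigoplus_{\Lambda\ \mathrm{of\ type}\ \{z\}}\cJ(\cM|\Lambda,a)\to0 .
$$

{\rm(c)} Let $\cM'\subset\cM$ and suppose that the type of every member of
$\cM\setminus\cM'$ contains the nonempty set $U$. Then, compatibly with
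increasing $a$,
$$
\frac{\cJ(\cM',a)}{\cJ(\cM,a)}\ \simeq
\bigoplus_{\Lambda\ \mathrm{of\ type}\ U}
P_\Lambda(a)\boxtimes\frac{\cJ(\cM'|\Lambda,a)}{\cJ(\cM|\Lambda,a)} .
$$
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{EJ}). For (b), restrict to $\cJ(\cM,a+e_z)$ the
surjection $\cO_X((a+e_z)D)\to\bigoplus_\Lambda\cO_\Lambda(aD)$ with kernel
$\cO_X(aD)$. The monomials that survive have $\beta_z=a_z+1>0$, so their polar
flats lie in a flat $\Lambda$ of type $\{z\}$. This identifies the image and
the kernel.

For (c), consider the natural surjection
$\cO_X(aD)\to\bigoplus_\Lambda P_\Lambda(a)\boxtimes\cO_\Lambda(aD)$.
It maps $\cJ(\cM,a)$ onto
$\bigoplus_\Lambda P_\Lambda(a)\boxtimes\cJ(\cM|\Lambda,a)$, and likewise for
$\cM'$. Its kernel is generated by the monomials with $\beta_i\le0$ for some
$i\in U$. Their polar flats lie in no member of $\cM\setminus\cM'$, so the
kernel has the same intersection with $\cJ(\cM,a)$ and with $\cJ(\cM',a)$.
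\end{proof}

\begin{definition}\label{Dnull}
Let $W\subset X$ be an irreducible closed subvariety. The {\em nullity} of
$T\subset[t]$ on $W$ is $\nu_W(T)=|T|-\dim\pi_T(W)$. The nullity of a flat is
that of its type.
\end{definition}

The function $T\mapsto\dim\pi_T(W)$ is a transcendence degree, hence the rank
function of a matroid. Thus $\nu_W$ is monotone and
$\nu_W(S\cup T)+\nu_W(S\cap T)\ge\nu_W(S)+\nu_W(T)$. It follows that the
subsets of $T$ with the same nullity as $T$ are closed under intersection.
We call the smallest of them the {\em core} of $T$. If $T\subset T'$ have the
same nullity, then they have the same core.

The factor $p$ in our bounds comes from the next lemma. In the language of
\cite{HH}, it says that $(v_1\cdots v_u)^{p-1}$ lies in the tight closure of
$(v_1^p,\dots,v_u^p)$.

\begin{lemma}\label{Lrelation}
Let $R$ be a domain containing $K$, and let $v_1,\dots,v_u\in R$ be
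algebraically dependent over $K$. There is a nonzero $\gamma\in R$ such that
$$
\gamma\,(v_1\cdots v_u)^{(p-1)q}\in(v_1^{pq},\dots,v_u^{pq})
\qquad\mbox{for all } q.
$$
\end{lemma}

\begin{proof}
Let $\Phi\in K[y_1,\dots,y_u]$ be a nonzero polynomial of least degree with
$\Phi(v)=0$. It is not a $p$-th power, so some partial derivative
$\Psi=\partial\Phi$ is nonzero. By minimality $\gamma=\Psi(v)\ne0$.

The derivation $\partial$ acts on $B=K[y]/(y_1^{pq},\dots,y_u^{pq})$.
Let $b\in B$ satisfy $\Phi b=0$. Differentiating and multiplying by $b$ gives
$\Psi b^2=0$. Hence $(\Psi b)^p=0$, which means that
$\Psi b\in(y_1^q,\dots,y_u^q)B$. Therefore $\Psi\,(y_1\cdots y_u)^{(p-1)q}$
kills the annihilator of $\Phi$. Since $B$ is an Artinian Gorenstein ring, this
element lies in $\Phi B$. Now substitute $y=v$.
\end{proof}

\section{Admissible rates}\label{Sadm}

This section studies the vanishing of cohomology for large pole order. The
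notion we use is a variant of the Frobenius ampleness of Arapura \cite{Ara}.
We write
$$
H^m(\cF;\cG)=H^m(X,\cF\Lot\cG)
$$
for the hypercohomology of the derived tensor product. It has long exact
sequences in both arguments.

\begin{definition}\label{Dadm}
Let $Z\subset X$ be closed. A real number $r$ is {\em admissible} for
$(\cM,Z)$ if for every coherent sheaf $\cG$ supported on $Z$ there is $q_0$ such
that
$$
H^m(\cJ(\cM,a)\otimes N;\cG)=0\qquad(m>0)
$$
whenever $q\ge q_0$, all $a_i\ge q$, and $N$ is a product bundle with
\begin{equation}\label{EN}
\deg_iN\ge-rqn_i\qquad\mbox{for all } i.
\end{equation}
\end{definition}

By truncation, the same vanishing then holds when $\cG$ is a bounded complex
whose cohomology sheaves are coherent, are supported on $Z$ and lie in degrees
$\le0$. This applies to the derived restriction of a sheaf to a flat or to a
divisor. Conversely, every coherent sheaf has a finite filtration with quotients
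\begin{equation}\label{Ebasic}
\cO_V\otimes N_0,\qquad V\mbox{ irreducible and reduced},\quad
N_0\mbox{ a product bundle},
\end{equation}
by \cite[Prop.~I.7.4]{Hart}. So it suffices to test these sheaves with
$V\subset Z$. In particular, admissibility may be checked on the irreducible
components of $Z$.

\begin{lemma}\label{Lbase}
If $Z$ is finite, then every $r$ is admissible. If $\cM$ is empty, then every
$r<1$ is admissible.
\end{lemma}

\begin{proof}
In the first case the cohomology sheaves of the derived tensor product have
finite support and lie in degrees $\le0$. In the second case
$\cJ(\cM,a)\otimes N$ is a product bundle of degrees at least $(1-r)qn_i$.
Take a left resolution of $\cG$ by finite sums of product bundles and apply the
K\"unneth formula to its first $t$ terms.
\end{proof}

\begin{lemma}\label{Lraise}
Suppose that $r$ is admissible for $(\cM|\Lambda,Z\cap\Lambda)$ for every flat
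$\Lambda$ of type $\{z\}$. Let $\cG$ be a coherent sheaf supported on $Z$.
For all large $q$, the map
$$
H^m(\cJ(\cM,a)\otimes N;\cG)\to H^m(\cJ(\cM,a+e_z)\otimes N;\cG)
$$
is onto whenever $m>0$, $a_z\ge0$, $a_i\ge q$ for $i\ne z$, and $N$
satisfies {\rm(\ref{EN})}.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lstructure}(b) and the projection formula, the cokernel embeds in
the sum of the groups $H^m(\cJ(\cM|\Lambda,a)\otimes N;\cG_\Lambda)$, computed
on $\Lambda$. Here $\cG_\Lambda$ is the derived restriction of $\cG$. These
groups vanish by hypothesis.
\end{proof}

\begin{lemma}\label{Lconst}
Suppose that the coordinate $z$ is constant on $Z$, and let $Z'$ be the image of
$Z$ in $X_{[t]\setminus z}$. If $r$ is admissible for $(\cM_z,Z')$, and for
$(\cM|\Lambda,Z\cap\Lambda)$ for every $\Lambda$ of type $\{z\}$, then $r$ is
admissible for $(\cM,Z)$.
\end{lemma}

\begin{proof}
Take $\cG$ as in (\ref{Ebasic}) with $V\subset Z$. The projection to
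$X_{[t]\setminus z}$ embeds $V$, and the factor $N_z$ of $N$ is trivial on $V$.
If $a_z=0$ and the other $a_i$ are at least $q$, the vanishing follows from
Lemma~\ref{Lstructure}(a) and the projection formula. Now increase $a_z$ by
Lemma~\ref{Lraise}.
\end{proof}

We come to the comparison of the orders $q$ and $pq$. The next example shows why
it must be made one nullity at a time.

\begin{example}\label{Exdiag}
Let $p=2$, let all $X_i=\PP^1$ carry the same evaluation set, and let $W$ be the
diagonal. Let $\cM$ consist of the flats $x_i=x_k=\alpha$, where $i\ne k$ and
$\alpha\in A_1$. They have nullity one. At a grid point of $W$ with local
parameter $v$, the restriction of $\cO_X(qD)/\cJ(\cM,q)$ to $W$ is
$K[v]/(v^{(t-1)q})$. Passing from $q$ to $2q$ is multiplication by $v^{tq}$
into $K[v]/(v^{2(t-1)q})$. This map is zero for $t=2$. For $t\ge3$ no fixed
nonzero function kills it for all $q$. The reason is that the members of $\cM$
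then meet in flats of higher nullity.
\end{example}

\begin{proposition}\label{Pstep}
Let $W$ be irreducible and $j\ge1$. Suppose that $\cM$ is closed under nonempty
intersections and that its members have nullity at least $j$ on $W$. Let $\cM'$
consist of those of nullity greater than $j$. Assume that $r$ is admissible for
\begin{enumerate}
\item[\rm(i)] $(\cM',W)$;
\item[\rm(ii)] $(\cM|\Lambda,W\cap\Lambda)$, for every flat $\Lambda$ of
codimension one;
\item[\rm(iii)] $(\cM''|\Lambda,\Lambda)$, for every $\cM''\subset\cM$ and every
flat $\Lambda$ of codimension at least $j$.
\end{enumerate}
Then $r/p$ is admissible for $(\cM,W)$.
\end{proposition}

\begin{proof}
Throughout the proof $N$ is any product bundle satisfying (\ref{EN}). All lower
bounds on $q$ are independent of $N$.

{\em Step 1: the quotient $\cQ(a)=\cJ(\cM',a)/\cJ(\cM,a)$.}
Let $\cM_U$ be the set of members of nullity $j$ whose type has core $U$.
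Suppose that members of $\cM_U$ and $\cM_{U'}$ meet, where $U\ne U'$. The type
of their intersection is the union of their types. It cannot have nullity $j$,
since its core would then equal both $U$ and $U'$. So the intersection belongs
to $\cM'$. Consequently, a flat which lies in a member of $\cM$ but in no member
of $\cM'$ lies in members of exactly one $\cM_U$. Comparing monomials, we find
that the natural map
$$
\cQ(a)\to\bigoplus_U\cJ(\cM',a)/\cJ(\cM'\cup\cM_U,a)
$$
is an isomorphism. By Lemma~\ref{Lstructure}(c),
\begin{equation}\label{EQ}
\cQ(a)\simeq\bigoplus_\Lambda P_\Lambda(a)\boxtimes\cR_\Lambda(a),\qquad
\cR_\Lambda(a)=\frac{\cJ(\cM'|\Lambda,a)}{\cJ((\cM'\cup\cM_U)|\Lambda,a)},
\end{equation}
compatibly with increasing $a$. Here $\Lambda$ runs over the flats whose type
$U$ has $\cM_U\ne\emptyset$. For these $\nu_W(U)=j$, so $|U|\ge j$ and
$\dim\pi_U(W)<|U|$.

{\em Step 2: a multiplier.} Fix an irreducible subvariety $V\subset W$. Let
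$\Lambda=\pi_U^{-1}(\alpha)$ occur in (\ref{EQ}), and let
$I\subset\cO_{X_U,\alpha}$ be the ideal of $\pi_U(V)$. There is a section
$\sigma_\Lambda$ of a product bundle on $X_U$, not identically zero on
$\pi_U(V)$, whose germ at $\alpha$ satisfies
\begin{equation}\label{Esigma}
\sigma_\Lambda\prod_{i\in U}v_i^{(p-1)q}\ \in\ (v_i^{pq}:i\in U)+I
\qquad\mbox{for all } q .
\end{equation}
Indeed, if $\alpha\notin\pi_U(V)$ we take $\sigma_\Lambda=1$. Otherwise the
$v_i$, $i\in U$, are algebraically dependent in $\cO_{X_U,\alpha}/I$.
Lift the element $\gamma$ of Lemma~\ref{Lrelation} to $\cO_{X_U,\alpha}$ and
write it as a quotient of two sections of an ample product bundle, the
denominator being nonzero at $\alpha$. We take the numerator.
Let $\sigma$ be the product of the pullbacks of all the $\sigma_\Lambda$. It is
a section of a product bundle $B$, it is not identically zero on $V$, and it
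does not depend on $q$.

{\em Step 3: the comparison map on $\cQ$.} Let $\cG=\cO_V\otimes N_0$. We claim
that for large $q$ and all $m\ge0$ the composite
\begin{equation}\label{Ezero}
H^m(\cQ(q)\otimes N;\cG)\to H^m(\cQ(pq)\otimes N;\cG)
\stackrel{\sigma}{\longrightarrow}H^m(\cQ(pq)\otimes N;\cG\otimes B)
\end{equation}
is zero. Fix a summand $\Lambda=\pi_U^{-1}(\alpha)$ of (\ref{EQ}) and put
$$
\cK={\mathbf R}\pi_{U*}
\bigl(\pi_{[t]\setminus U}^*\cR_\Lambda(q)\otimes N\Lot\cG\bigr).
$$
This is a bounded complex on $X_U$ with coherent cohomology. For every sheaf $P$
of finite length supported at $\alpha$, the projection formula gives
\begin{equation}\label{EK}
H^m\bigl((P\boxtimes\cR_\Lambda(q))\otimes N;\cG\bigr)=H^m(X_U,P\Lot\cK).
\end{equation}
If $P$ is the residue field, the left side is
$H^m(\cR_\Lambda(q)\otimes N;\cG_\Lambda)$, computed on $\Lambda$. It vanishes
for $m>0$ and large $q$, by (iii) applied to the numerator and the denominator
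of $\cR_\Lambda(q)$. Nakayama's lemma, applied to the top cohomology of the
stalk $\cK_\alpha$, shows that $H^m(\cK_\alpha)=0$ for $m>0$.
Hence, for every $P$, the group (\ref{EK}) is zero if $m>0$ and equals
$P\otimes H^0(\cK_\alpha)$ if $m=0$.

The module $H^0(\cK_\alpha)$ is killed by $I$, because $\cG$ is.
The map $P_\Lambda(q)\to P_\Lambda(pq)$ is multiplication by
$\prod_{i\in U}v_i^{(p-1)q}$ from $\cO/(v_i^q)$ to $\cO/(v_i^{pq})$.
By (\ref{Esigma}), it becomes zero after we tensor with $H^0(\cK_\alpha)$ and
multiply by $\sigma_\Lambda$. On our summand the map $\cQ(q)\to\cQ(pq)$ factors
through $P_\Lambda(pq)\boxtimes\cR_\Lambda(q)$, so the claim follows.

{\em Step 4: conclusion.} We prove that
\begin{equation}\label{Egoal}
H^m(\cJ(\cM,pq)\otimes N;\cF)=0\qquad(m>0,\ q\mbox{ large})
\end{equation}
for every coherent $\cF$ supported on $W$, by induction on the dimension of the
support. The zero sheaf starts the induction. By (\ref{Ebasic}) we may assume
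$\cF=\cG\otimes B$, with $V$, $B$ and $\cG$ as above. For $m>0$ and large $q$,
consider
$$
H^{m-1}(\cQ(q)\otimes N;\cG)\to H^m(\cJ(\cM,q)\otimes N;\cG)
\to H^m(\cJ(\cM,pq)\otimes N;\cG).
$$
The first map is onto by (i). The second is onto by (ii) and
Lemma~\ref{Lraise}. Since connecting maps are natural and (\ref{Ezero}) is
zero, the map
$$
\sigma:H^m(\cJ(\cM,pq)\otimes N;\cG)\to H^m(\cJ(\cM,pq)\otimes N;\cF)
$$
is zero. But $\sigma:\cG\to\cF$ is injective. So the group in (\ref{Egoal})
embeds in the corresponding group for $\cF/\sigma\cG$, whose support has smaller
dimension. This proves (\ref{Egoal}).

Lemma~\ref{Lraise} extends (\ref{Egoal}) to all $a$ with $a_i\ge pq$.
Finally, (\ref{EN}) can be read as $\deg_iN\ge-(r/p)(pq)n_i$.
\end{proof}

\section{Bounds for admissible rates}\label{Sbounds}

Fix $h\ge0$ and set $\delta_t=t^22^th$. The two parts of the following theorem
are proved together.

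\begin{theorem}\label{Tadm}
Let $\cM$ be an $h$-thin family of flats in a product $X$ of $t$ curves.

{\rm(a)} Let $1\le j\le t$. If all members of $\cM$ have nullity at least $j$ on
an irreducible subvariety $W$, then every $r<p^{j-t}-\delta_{t-1}$ is admissible
for $(\cM,W)$.

{\rm(b)} Every $r<p^{1-t}-\delta_t$ is admissible for $(\cM,X)$.
\end{theorem}

\begin{proof}
We use induction on $t$. For $t=0$, part (a) is empty and part (b) follows from
Lemma~\ref{Lbase}. Let $t\ge1$. All the families that occur below are $h$-thin,
by the remark after Definition~\ref{Dthin}. This includes $\cM_z$, which is a
subfamily of $\cM|\Lambda$ for any $\Lambda$ of type $\{z\}$.

We prove (a) by descending induction on $j$. Suppose first that some coordinate
$z$ is constant on $W$, and let $W'\simeq W$ be the image of $W$ in
$X_{[t]\setminus z}$. Then $\nu_{W'}(T\setminus z)\ge\nu_W(T)-1$ for every $T$.
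A flat $\Lambda$ of type $\{z\}$ either contains $W$ or misses it. The members
of $\cM_z$, and those of $\cM|\Lambda$ when $W\subset\Lambda$, thus have
nullity at least $j-1$ on $W'$. The hypotheses of Lemma~\ref{Lconst} follow from
(a) for $(t-1,j-1)$ if $j\ge2$, and from (b) for $t-1$ if $j=1$.

Suppose now that no coordinate is constant on $W$. Then all nullities are at
most $t-1$. If $j=t$, the family is empty and Lemma~\ref{Lbase} applies.
Let $j<t$. We add to $\cM$ all nonempty intersections of its members; this
changes neither the sheaves $\cJ(\cM,a)$ nor the hypotheses. We have
$$
pr<p^{j+1-t}-\delta_{t-1},
$$
and we check that $pr$ satisfies the conditions of Proposition~\ref{Pstep}.
Condition (i) is (a) for $(t,j+1)$. Condition (iii) is (b) for products of at
most $t-j$ curves. For (ii), let $\Lambda$ have type $\{z\}$ and let $W_1$ be a
component of $W\cap\Lambda$. We claim that
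$$
\nu_{W_1}(T\setminus z)\ge\nu_W(T)\qquad\mbox{for all } T.
$$
If $z\notin T$, this holds because $W_1\subset W$. If $z\in T$, then $z$ is
constant on $\pi_T(W_1)$ but not on the irreducible variety $\pi_T(W)$. Hence
$\dim\pi_{T\setminus z}(W_1)\le\dim\pi_T(W)-1$, as required. So (ii) follows
from (a) for $(t-1,j)$. This proves (a).

For (b) we may assume $X\notin\cM$, since otherwise $\cJ(\cM,a)=0$.
Put $\lambda=2^th$. We show by induction on $w$ that every
$$
r<p^{1-t}-\delta_{t-1}-w\lambda
$$
is admissible for $(\cM,W)$ whenever $W$ is irreducible of dimension $w$.
This suffices, because $\delta_{t-1}+t\lambda\le\delta_t$. The case $w=0$ is
Lemma~\ref{Lbase}, so let $w\ge1$.

By Definition~\ref{Dthin} with $\Lambda=X$, there is a section $f\ne0$ of
degrees at most $hn_i$ that vanishes on all members of $\cM$. For each $T$ with
$\nu_W(T)=0$, choose $y\in X_{[t]\setminus T}$ such that $f_T=f(\cdot,y)$ is a
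nonzero section on $X_T$. Its pullback vanishes on the members of type $T$. It
does not vanish identically on $W$, since $\pi_T(W)=X_T$. Let $G$ be the product
of these pullbacks. It is a section of a product bundle $B$ with
$0\le\deg_iB\le\lambda n_i$. It vanishes on all members of nullity zero, but not
identically on $W$.

Let $\cM^+$ consist of the members of positive nullity. By (\ref{EJ}),
multiplication by $G^q$ factors as
$$
\cJ(\cM,q)\otimes B^{-q}\ \subset\ \cJ(\cM^+,q)\otimes B^{-q}\ \to\ \cJ(\cM,q).
$$
Let $\cG$ be a coherent sheaf supported on $W$, let $N$ satisfy (\ref{EN}), and
let $m>0$. By (a) with $j=1$, the rate $r+\lambda$ is admissible for
$(\cM^+,W)$. So for large $q$ the map into $H^m(\cJ(\cM,q)\otimes N;\cG)$
induced by $G^q$ is zero. This group therefore embeds in
\begin{equation}\label{Econe}
H^m\bigl(\cJ(\cM,q)\otimes N;\ \cG\Lot\cO_X/(G^q)\bigr).
\end{equation}
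The sheaf $\cO_X/(G^q)$ has a filtration with quotients
$B^{-l}\otimes\cO_X/(G)$, $0\le l<q$. The complex $\cG\Lot\cO_X/(G)$ does not
depend on $q$, lies in degrees $\le0$, and is supported on $W\cap\{G=0\}$.
By induction on $w$, the rate $r+\lambda$ is admissible for $\cM$ on this set.
Since $\deg_i(N\otimes B^{-l})\ge-(r+\lambda)qn_i$, the group (\ref{Econe})
vanishes for large $q$.

This gives the required vanishing when all $a_i=q$. Lemma~\ref{Lraise} and (b)
for $t-1$ extend it to $a_i\ge q$.
\end{proof}

\section{Product expansion}\label{Sexp}

We now return to simple poles. Let $Y$ be the reduced union of the members of
$\cM$, so that $\cJ(\cM,1)=I_Y(D)$. Let $\varphi:X\to X$ be the absolute
Frobenius morphism $f\mapsto f^q$. It is flat, so (\ref{EJ}) gives
\begin{equation}\label{Efrob}
\varphi^*\cJ(\cM,1)=\cJ(\cM,q).
\end{equation}
We write $\omega$ for the canonical bundle of $X$. The first part of the next
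proof is a standard argument, going back to Tango \cite{Tan}.

\begin{lemma}\label{Lvanish}
Let $r$ be admissible for $(\cM,X)$ and let $1\le m\le t$. If $\Theta$ is a
product bundle with $\deg_i\Theta+8(t-m)g_i\le rn_i$ for all $i$, then
$$
H^m(X,I_Y(D)\otimes\omega\otimes\Theta^{-1})=0 .
$$
\end{lemma}

\begin{proof}
Choose a product bundle $B$ with $\deg_iB=4g_i$; it is globally generated.
Put $L=B\otimes\omega^{-1}$, so that $\deg L_i=2g_i+2$. Let $\varphi_p$ denote
the $p$-th power Frobenius of $X_i$. Differentiation embeds the cokernel of
$\cO_{X_i}\to\varphi_{p*}\cO_{X_i}$ in $\varphi_{p*}\omega_{X_i}$. Since
$H^0(\omega_{X_i}\otimes L_i^{-p})=0$, Frobenius is injective on
$H^1(L_i^{-1})$. The same holds for the positive powers of $L_i$. As $K$ is
perfect, the K\"unneth formula shows that $H^t(X,L^{-1})\to H^t(X,L^{-q})$ is
injective. By duality, the trace map
$H^0(X,\varphi_*\omega\otimes L)\to H^0(X,B)$ is onto. In other words, every map
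$B^{-1}\to\cO_X$ factors through $\varphi_*\omega\otimes\omega^{-1}$.

Let $\cE=I_Y(D)\otimes\omega\otimes\Theta^{-1}$. By (\ref{Efrob}) and the
projection formula, multiplication $\cE\otimes B^{-1}\to\cE$ by any section of
$B$ factors through $\varphi_*(\cJ(\cM,q)\otimes\Theta^{-q}\otimes\omega)$.
This sheaf has no higher cohomology for large $q$, by Definition~\ref{Dadm} with
$\cG=\omega$. So the multiplication map
\begin{equation}\label{Emult}
H^0(B)\otimes H^m(\cE\otimes B^{-1})\to H^m(\cE)
\end{equation}
is zero. On the other hand, the Koszul complex
$$
\cdots\to\textstyle\bigwedge^2H^0(B)\otimes B^{-2}\to H^0(B)\otimes B^{-1}
\to\cO_X\to0
$$
is exact and stays exact after tensoring with $\cE$. Hence (\ref{Emult}) is onto
if $H^{m+l}(\cE\otimes B^{-l-1})=0$ for all $l\ge1$. This is automatic when
$m+l>t$. Otherwise it follows by descending induction on $m$, because
$4(l+1)g_i\le8lg_i$.
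\end{proof}

From now on $\Theta=\Theta_1\boxtimes\dots\boxtimes\Theta_t$ is the bundle that
defines the codes. The next lemma is the duality between extendable and
inner-generated sets of \cite{KP25}, in the geometric form used in \cite{DH}.

\begin{lemma}\label{Linner}
Let $L=\omega(D)\otimes\Theta^{-1}$ and suppose that $H^1(X,I_Y\otimes L)=0$.
Then every $c\in\sum_iC^{(i)}$ supported on $Y\cap A$ is a sum of codewords
placed on lines contained in $Y$.
\end{lemma}

\begin{proof}
Trivialize the factor $L_i$ at the points of $A_i$ by residues. Evaluation then
maps $H^0(X_i,L_i)$ onto $C_i^\perp$ \cite[Thm.~2.2.8]{Sti}. Fix a linear right
inverse of this map for each $i$.

Let $u:Y\cap A\to K$ be orthogonal to all codewords placed on lines in $Y$. It
suffices to show that $u$ is orthogonal to $c$. On a flat $\Lambda\subset Y$ of
type $T$, the word $u$ lies in $\bigotimes_{i\notin T}C_i^\perp$. The tensor
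product of the right inverses lifts it to a section of $L|_\Lambda$, and these
lifts are compatible with restriction to smaller flats. The ideals of the flats
are locally monomial, so they generate a distributive lattice. By the Chinese
remainder theorem, the lifts glue to a section of $L|_Y$. By hypothesis this
section extends to $X$. The values of the extension on $A$ form a word of
$\bigotimes_iC_i^\perp$ which agrees with $u$ on $Y\cap A$. Every such word is
orthogonal to $c$.
\end{proof}

\begin{theorem}\label{Tmain}
Let $t\ge1$, $0<\varepsilon\le1$ and $\eta=\varepsilon/(6t^24^t)$. Let
$C_1,\dots,C_t$ be algebraic geometry codes over a finite field of
characteristic $p$ such that
$$
d_i\le(p^{1-t}-\varepsilon)\,n_i,\qquad g_i\le\eta\,n_i\qquad(i\in[t]).
$$
Then $(C_1,\dots,C_t)$ is $(\eta^t/t)$-product-expanding. In particular this
holds for Reed--Solomon codes of rates at most $p^{1-t}-\varepsilon$, with
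arbitrary lengths and evaluation sets.
\end{theorem}

\begin{proof}
Let $s_i=\lceil\eta n_i\rceil$, and choose a product bundle $E$ with
$\deg_iE=s_i+2g_i-1\le3\eta n_i$. By the Riemann--Roch theorem, any $s_i$
distinct points of $X_i$ impose independent conditions on $H^0(E_i)$. So the
points of any $s_1\times\dots\times s_t$ subgrid of $A$ impose independent
conditions on $H^0(E)$.

Take $c\in\sum_iC^{(i)}$. Let $\Omega\subset A$ be the set of common zeros in
$A$ of the sections of $E$ that vanish on the support of $c$. Evaluation at a
point of $\Omega$ is a linear combination of evaluations at points of the
support. Hence each subgrid as above contains at most $|c|$ points of $\Omega$.
Averaging over the subgrids gives
\begin{equation}\label{Ehull}
\eta^t|\Omega|\le|c| .
\end{equation}

We claim that $c$ is a sum of codewords placed on lines whose grid points all
lie in $\Omega$. This is clear if $\Omega=A$. Otherwise, since $K$ is infinite,
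some section $f\ne0$ of $E$ has $\Omega$ as its zero set in $A$. Let $\cM$ be
the family of maximal flats on which $f$ vanishes, and let $Y$ be their union.
Points are flats, so $Y\cap A=\Omega$. By Lemma~\ref{Lthin}, $\cM$ is $h$-thin
with $h=3\cdot2^t\eta$, and then $\delta_t=3t^24^t\eta$. By
Theorem~\ref{Tadm}(b), the rate $r=p^{1-t}-4t^24^t\eta$ is admissible for
$(\cM,X)$. Moreover,
$$
d_i+8(t-1)g_i\le\bigl(p^{1-t}-6t^24^t\eta+8(t-1)\eta\bigr)n_i\le rn_i .
$$
Lemma~\ref{Lvanish} with $m=1$ and Lemma~\ref{Linner} now prove the claim.

Collect these codewords by direction to get $c=\sum_ic_i$. Parallel lines are
disjoint, so $n_i|c_i|_i\le|\Omega|$ for each $i$. The theorem follows from
(\ref{Ehull}).
\end{proof}

\section{Two examples}\label{Sexamples}

\subsection{The additive hyperplane}

Our first example bounds the threshold from above. For $t=3$ and $p=2,3$ it is
the additive witness of \cite{DH}; a multiplicative one appears in \cite{Kal}.
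Let $t\ge2$ and write
$$
t-1=u(p-1)+b,\qquad0\le b\le p-2 .
$$

\begin{lemma}\label{Lexample}
Let $n=p^e$ with $e>u$, and let $C$ be the Reed--Solomon code with evaluation
set $\FF_n$ and dimension $k=\lceil n/((b+1)p^u)\rceil$. If the $t$-tuple
$(C,\dots,C)$ is $\rho$-product-expanding, then $\rho\le1/n$.
\end{lemma}

\begin{proof}
The indicator function of the hyperplane $x_1+\dots+x_t=0$ in $\FF_n^t$ is
$$
c=1-(x_1+\dots+x_t)^{n-1}
=1-\prod_{l=0}^{e-1}\bigl(x_1^{p^l}+\dots+x_t^{p^l}\bigr)^{p-1}.
$$
In any monomial of the product, the base $p$ digits of the $t$ exponents add up
to $p-1$ in each position. So at most $u(p-1)$ exponents have a nonzero digit in
one of the top $u$ positions. There remain at least $b+1$ exponents, and their
sum is less than $p^{e-u}$. One of them is less than $k$. Hence every monomial
of $c$ lies in some $C^{(i)}$.

Every axis-parallel line meets the support of $c$ exactly once. So any
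decomposition of $c$ has $\sum_i|c_i|_i\ge|c|$, and $\rho n\le1$.
\end{proof}

For $p=2$ we have $u=t-1$ and $b=0$, so the rate of $C$ is exactly $2^{1-t}$.
Theorem~\ref{Tmain} and Lemma~\ref{Lexample}, with $e\to\infty$, give our main
result.

\begin{theorem}\label{Tsharp}
For every $t\ge2$ we have $R_2(t)=2^{1-t}$, and the supremum is not attained.
For every prime $p$,
$$
p^{1-t}\ \le\ R_p(t)\ \le\ \frac1{(b+1)\,p^u}.
$$
\end{theorem}

\subsection{Codes over a fixed field}

The alphabet of a Reed--Solomon code grows with its length. The condition on the
genus in Theorem~\ref{Tmain} lets us keep the alphabet fixed, for any number of
directions.

\begin{corollary}\label{Cfixed}
Let $t\ge2$ and $0<\theta<2^{1-t}$. Put
$\varepsilon=\min\{\theta,2^{1-t}-\theta\}$ and $\eta=\varepsilon/(6t^24^t)$.
Let $\ell$ be a power of $2$ with $\ell-1>1/\eta$. The Garcia--Stichtenoth tower
over $\FF_{\ell^2}$ carries codes $C$ of unbounded length with rate at least
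$\theta-\eta$, relative distance at least $1-\theta$ and relative dual distance
at least $\theta-2\eta>0$, such that the $t$-tuple $(C,\dots,C)$ is
$(\eta^t/t)$-product-expanding.
\end{corollary}

\begin{proof}
Along the tower, the ratio of the number $n$ of rational points to the genus $g$
tends to $\ell-1$ \cite{GaSt}. So $g\le\eta n$ from some level on. Evaluate the
sections of a line bundle of degree $d=\lfloor\theta n\rfloor$ at all rational
points. The resulting code has dimension at least $d+1-g$, distance at least
$n-d$ and dual distance at least $d-2g+2$ \cite[Sec.~2.2]{Sti}. Now apply
Theorem~\ref{Tmain}.
\end{proof}

\section{Further work}\label{Sfurther}

We have not determined $R_p(t)$ for odd $p$. We expect the upper bound in
Theorem~\ref{Tsharp} to be the true value, as it is for $t=2$. That bound loses
a factor $p$ once for every $p-1$ coordinates, whereas Proposition~\ref{Pstep}
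loses it for every coordinate.

A second problem concerns unequal rates. In characteristic two, the example of
Lemma~\ref{Lexample} does not rule out rates just below
$(1/2,1/4,\dots,2^{1-t},2^{1-t})$. Our induction treats all coordinates alike
and does not reach this point. Finally, we have not optimized the expansion
constant, and we do not know how it should decay as the rate approaches the
threshold.

\begin{thebibliography}{99}

\bibitem{Ara} D.~Arapura, Frobenius amplitude and strong vanishing theorems for
vector bundles, {\em Duke Math.\ J.} 121 (2004).

\bibitem{BLN} M.~Bafna, A.~Li and Q.~T.~Nguyen, Good quantum locally testable
codes from product expansion, arXiv:2609.26735.

\bibitem{CRS} E.~Chattopadhyay, N.~Ringach and N.~Spooner, Product expansion of
random codes via analytic techniques, arXiv:2610.02512.

\bibitem{CHLT} Y.~Chen, M.~M.-Y.~Huang, Y.~Liu and E.-C.~Tang, Cubical sheaf
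complexes with constant expansion with applications to asymptotically good
qLTCs, arXiv:2609.28028.

\bibitem{DH} C.~Ding and M.-H.~Hsieh, Uniform three-fold product expansion of
algebraic-geometry codes over a fixed field, arXiv:2611.08172.

\bibitem{DLV} I.~Dinur, T.-C.~Lin and T.~Vidick, Expansion of high-dimensional
cubical complexes with application to quantum locally testable codes,
{\em Proc.\ FOCS}, 2024.

\bibitem{GaSt} A.~Garcia and H.~Stichtenoth, A tower of Artin--Schreier
extensions of function fields attaining the Drinfeld--Vl\u{a}du\c{t} bound,
{\em Invent.\ Math.} 121 (1995).

\bibitem{GS} S.~Garg and A.~K.~Sengupta, Robust local testability of tensor
products of constant-rate algebraic geometry codes, 2025.

\bibitem{GSW} S.~Garg, M.~Sudan and G.~Wu, Testing tensor products of algebraic
codes, arXiv:2410.22606.

\bibitem{GJ} W.~Gay and F.~G.~Jeronimo, Asymptotically good quantum locally
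testable codes, arXiv:2609.20780.

\bibitem{GG} L.~Golowich and V.~Guruswami, Near-asymptotically-good quantum
codes with transversal CCZ gates and sublinear-weight parity-checks,
arXiv:2510.06798.

\bibitem{Hart} R.~Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

\bibitem{HH} M.~Hochster and C.~Huneke, Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem, {\em J.\ Amer.\ Math.\ Soc.} 3 (1990).

\bibitem{Kal} G.~Kalachev, High-dimensional expansion of product codes is
stronger than robust and agreement testability, arXiv:2308.02889.

\bibitem{KP25} G.~Kalachev and P.~Panteleev, Maximally extendable product codes
are good coboundary expanders, {\em Proc.\ FOCS}, 2025; arXiv:2501.01411.

\bibitem{LLL} Y.~Li, Z.~Li and Z.-W.~Liu, Transversal non-Clifford gates on
almost-good quantum LDPC and quantum locally testable codes, arXiv:2604.01874.

\bibitem{NW} Z.~Nie and A.~Y.~Wang, Hilbert functions and the finite degree
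Zariski closure in finite field combinatorial geometry, arXiv:1402.3018.

\bibitem{PK22} P.~Panteleev and G.~Kalachev, Asymptotically good quantum and
locally testable classical LDPC codes, {\em Proc.\ STOC}, 2022.

\bibitem{PS} A.~Polishchuk and D.~A.~Spielman, Nearly-linear size holographic
proofs, {\em Proc.\ STOC}, 1994.

\bibitem{Sti} H.~Stichtenoth, {\em Algebraic Function Fields and Codes}, 2nd
ed., Springer, 2009.

\bibitem{Tan} H.~Tango, On the behavior of extensions of vector bundles under
the Frobenius map, {\em Nagoya Math.\ J.} 48 (1972).

\end{thebibliography}

\end{document}
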